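\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{ex}[theorem]{Example}

\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{On the length of averaged orbits of nonexpansive flows in $\rn$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{small}
{\bf Abstract.} Bounded steepest descent curves of convex functions in $\rn$ have finite length. Orbits of other nonexpansive flows may have infinite length, even when they converge. It is proved that averaging always restores the bound. For every nonexpansive map or flow in an $n$-dimensional normed space, the Ces\`aro means of order $\alpha>1$ of a bounded orbit describe a curve of length at most $C(n,\alpha)$ times the diameter of the orbit. The ordinary ergodic averages converge absolutely along dyadic times, with a bound of the same kind. Moreover, the maximal monotone operators whose trajectories satisfy the length bound without averaging, uniformly over all scalar products and constant forcing terms, are exactly the sectorial ones.

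\bigskip

{\bf R\'esum\'e.} Pour toute application ou tout flot non expansif dans un espace norm\'e de dimension $n$, les moyennes de Ces\`aro d'ordre $\alpha>1$ d'une orbite born\'ee d\'ecrivent une courbe dont la longueur ne d\'epasse pas $C(n,\alpha)$ fois le diam\`etre de l'orbite. Les moyennes ergodiques convergent absolument le long des temps dyadiques. Les op\'erateurs maximaux monotones dont les trajectoires v\'erifient elles-m\^emes une telle majoration, uniform\'ement par rapport au produit scalaire et au second membre constant, sont exactement les op\'erateurs sectoriels.
\end{small}

\medskip

2020 \emph{Mathematics Subject Classifications. Primary} 47H25, 47H20; \emph{Secondary} 47H05, 52A38, 51F30.

\emph{Key words and phrases.} Steepest descent curves, nonexpansive maps, nonlinear ergodic theorem, monotone operators.

\section{Introduction}

The steepest descent curves of a convex function $f$ on $\rn$ are the solutions of
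\begin{equation}\label{grad}
\dot x(t)\in-\partial f(x(t)).
\end{equation}
Every arc $\gamma$ of such a curve obeys the bound
\begin{equation}\label{MP}
\length(\gamma)\le C(n)\,\diam(\gamma),
\end{equation}
which goes back to Manselli and Pucci \cite{MP}. Longinetti, Manselli and Venturi \cite{LMV} and Daniilidis, David, Durand-Cartagena and Lemenant \cite{DDDL} showed that \eqref{MP} requires only that the curve be \emph{self-contracted} in the sense of \cite{DLS}:
\begin{equation}\label{sc}
t_1\le t_2\le t_3\quad\Longrightarrow\quad |x(t_2)-x(t_3)|\le|x(t_1)-x(t_3)| .
\end{equation}
The bound was later extended to all norms \cite{ST}, to classes of metric spaces \cite{Z,LOZ}, to small perturbations of \eqref{sc} \cite{DDD}, and to several descent algorithms \cite{BD,GBR}. In the dynamical applications, \eqref{sc} comes from the nested convex sublevel sets of a potential.

The flow \eqref{grad} has a second property: the distance between two solutions does not increase (for quasi convex families see \cite[\S6]{LMV}). This property is shared by many systems which have no potential. Among them are the equations
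\begin{equation}\label{mon}
\dot x(t)\in-Ax(t),\qquad A\ \text{maximal monotone},
\end{equation}
which include the saddle point dynamics of convex--concave functions. Among them are also the iterations $x_{k+1}=Fx_k$ of a map $F$ which is \textbf{nonexpansive} ($1$-Lipschitz) for some norm, such as the Douglas--Rachford method. For these systems \eqref{MP} is false, and a convergent trajectory of \eqref{mon} in the plane can have infinite length (example \ref{examples}).

The classical substitute for the convergence of such orbits is the convergence of their time averages \cite{Ba,DS}. For linear maps it is quantified by square functions and related sums \cite{JOR,AR}; for nonlinear maps in Hilbert space, rates of metastability are given in \cite{Ko}. To our knowledge no bound of the type \eqref{MP} was available. This paper answers two questions.

The first is: what remains of \eqref{MP} for an \emph{arbitrary} nonexpansive system? Let $x(\cdot)$ be an orbit of diameter $D<\infty$ in any $n$-dimensional normed space; in discrete time it is regarded as a step function. Let
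$$
\sigma_\alpha(t)=\frac{\alpha}{t}\int_0^t\Big(1-\frac st\Big)^{\alpha-1}x(s)\,ds
$$
be its Ces\`aro mean of order $\alpha$, so that $\sigma_1$ is the usual average. The main result (theorem \ref{ergodic}) is that
\begin{equation}\label{main}
\sum_{j\ge0}\|\sigma_1(2^{j+1})-\sigma_1(2^j)\|\le C(n)\,D,\qquad
\length(\sigma_\alpha)\le C(n,\alpha)\,D\quad(\alpha>1).
\end{equation}
Thus in finite dimension the nonlinear ergodic theorem holds with absolute convergence. Nothing is required of the map, of its domain or of the norm, and the orbit need not converge. The same bounds hold for all Lipschitz observables, and for the occupation measures in the Wasserstein distance. The range $\alpha>1$ is sharp, and both bounds fail in infinite dimension.

The second question is: for which equations \eqref{mon} does \eqref{MP} hold without averaging? For \eqref{grad} the bound persists, with the same constant, when a constant force is added or the scalar product is changed. It is proved in theorem \ref{char} that a maximal monotone operator has this stable form of \eqref{MP} if and only if it is \textbf{sectorial} (definition \ref{defsect}). In particular \eqref{MP} holds for all $3$-cyclically monotone operators, so that a potential is not needed for it.

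Both answers rest on one estimate (theorem \ref{speed}). The \textbf{lower speed}
$$
\nu(t)=\inf_{0\le a<b\le t}\frac{\|x(b)-x(a)\|}{b-a}
$$
disregards any motion which has already returned to its starting point, and for every nonexpansive orbit
$$
\int_0^T\nu(t)\,dt\le C(n)\,\diam x([0,T]).
$$
In this sense nearly periodic motion is the only source of infinite length. The constants obtained are doubly exponential in $n$ and are not claimed to be optimal; for \eqref{grad} much smaller ones are known \cite{MP}.

Two tools are adapted from the theory of self-contracted curves: the weighted sums over chains of Zolotov \cite{Z}, and the angular packing condition of Lebedeva, Ohta and Zolotov \cite{LOZ}. Since \eqref{sc} fails, they cannot be applied to the distances along the orbit. The new ingredient is a penalized displacement, in which a shift of time is allowed at a price fixed by the lower speed.

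Definitions are collected in \S2, and \S3 contains the lemma on chains. The lower speed is estimated in \S4. The bounds \eqref{main} are proved in \S5, and monotone operators are treated in \S6. An elementary selection lemma is deferred to the appendix.

\section{Preliminaries and definitions}

Let $(X,d)$ be a metric space. The time set $\TT$ is either $\{0,1,2,\dots\}$ or $[0,\infty)$; in the first case $x_k$ is also written for $x(k)$.

\begin{definition}
A map $x:\TT\to X$, continuous if $\TT=[0,\infty)$, is a {\bf nonexpansive orbit} if
\begin{equation}\label{ne}
s\mapsto d(x(s),x(s+h))\quad\text{is nonincreasing on $\TT$, for every } h\in\TT .
\end{equation}
Its {\bf lower speed} is the nonincreasing function
$$
\nu(t)=\inf\Big\{\frac{d(x(a),x(b))}{b-a}:\ a,b\in\TT,\ a<b\le t\Big\},\qquad t\in\TT\setminus\{0\}.
$$
\end{definition}

Orbits of nonexpansive maps and of contraction semigroups satisfy \eqref{ne}. Sequences and curves with this property are studied in Hilbert space in \cite{DR}. A small lower speed provides an almost period.

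\begin{lemma}\label{period}
Let $t\in\TT\setminus\{0\}$ and $\nu'>\nu(t)$; in discrete time $\nu'=\nu(t)$ is also allowed. There is $h\in\TT$, $0<h\le t$, such that
$$
d(x(s),x(s+lh))\le lh\,\nu'\qquad\text{for all } s\in\TT,\ s\ge t,\quad l=1,2,\dots
$$
\end{lemma}
\begin{proof}
Choose $a<b\le t$ with $d(x(a),x(b))\le\nu'(b-a)$ and put $h=b-a$. The case $l=1$ follows from \eqref{ne}, and the others from the triangle inequality.
\end{proof}

The dimension will enter only through the following condition.

\begin{definition}
The space $X$ satisfies $(P_N)$ if, for every $p\in X$ and all $q_1,\dots,q_N\in X\setminus\{p\}$, there are $i\ne j$ such that
\begin{equation}\label{pack}
d(q_i,q_j)\le\max(r_i,r_j)-\tfrac12\min(r_i,r_j),\qquad\text{where } r_k=d(p,q_k).
\end{equation}
\end{definition}

\begin{proposition}\label{normed}
Every subset of an $n$-dimensional normed space satisfies $(P_N)$ with $N=5^n+1$.
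\end{proposition}
\begin{proof}
Let $v_k=(q_k-p)/r_k$. The closed balls of radius $1/4$ about the $v_k$ lie in a ball of radius $5/4$. By comparison of volumes two of them meet, so $\|v_i-v_j\|\le1/2$ for some $i\ne j$. If $r_i\le r_j$, then $\|q_i-q_j\|\le r_i\|v_i-v_j\|+r_j-r_i\le r_j-r_i/2$.
\end{proof}

\begin{rem}
Inequality \eqref{pack} holds whenever the Euclidean comparison angle at $p$ is at most $1/2$. So $(P_N)$ is a form of the angular total boundedness of \cite{LOZ}. By the results of that paper it holds, for some $N$, on every bounded subset of a finite dimensional Alexandrov space with curvature bounded below.
\end{rem}

\begin{lemma}\label{forbidden}
If $X$ satisfies $(P_N)$, there are no points $p,q_1,\dots,q_N$, with $r_k=d(p,q_k)>0$, such that
$$
r_j\ge\tfrac56\,r_i\quad\text{and}\quad d(q_i,q_j)\ge r_j-\tfrac1{10}\,r_i\qquad\text{for all } i<j .
$$
\end{lemma}
\begin{proof}
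For $i<j$ the first inequality gives $\max(r_i,r_j)\le r_j+r_i/6$ and $\min(r_i,r_j)\ge5r_i/6$. Then the right hand side of \eqref{pack} is at most $r_j-r_i/4$, and \eqref{pack} fails for every pair.
\end{proof}

\section{Extremal chains}

The weighted sum used below comes from Zolotov's study of self-contracted curves \cite[\S3]{Z}. His argument relies on the triangle inequality, which will not be available in \S4. Here the sum is maximized, and only monotonicity in one variable is needed.

\begin{lemma}\label{chain}
Let $m,L\ge1$. For integers $0\le i\le k\le m$ let $\delta(i,k)\in[0,D]$ be nonincreasing in $i$, with $\delta(k,k)=0$. Assume that
\begin{equation}\label{long}
\sum_{k=1}^m\delta(k-1,k)>100^L D .
\end{equation}
Then there are indices $c_0<c_1<\dots<c_L$ such that the numbers $\rho_j=\delta(c_0,c_j)$, $1\le j\le L$, are positive and
\begin{equation}\label{chainineq}
\delta(c_i,c_j)\ge\rho_j-\frac{\rho_i}{50},\qquad \rho_i\le1.03\,\rho_j\qquad(1\le i<j\le L).
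\end{equation}
\end{lemma}
\begin{proof}
Let $M=100$. A chain is a sequence $c=(c_0\le c_1\le\dots\le c_L)$ in $\{0,\dots,m\}$. Put
$$
S_i(c)=\sum_{0\le k<l\le i}M^k\delta(c_k,c_l),\qquad \Phi(a)=\max\{S_L(c):c_0=a\}.
$$
Then $0\le\Phi\le D\sum_{k<L}(L-k)M^k\le M^LD$.

Suppose that $a\ge1$ and that some maximizer for $\Phi(a)$ has $c_1=c_0$. Replacing $c_0$ by $a-1$ adds $\delta(a-1,a)$ to the term $(k,l)=(0,1)$ and decreases no term. Hence $\Phi(a-1)\ge\Phi(a)+\delta(a-1,a)$. By \eqref{long} this cannot happen for all $a=1,\dots,m$. So there is $a$ for which \emph{no} maximizer has $c_1=c_0$. Let $c$ be a maximizer for this $a$, and write $S_i=S_i(c)$.

For $1\le i\le L$ consider the chains
$$
c'=(c_0,c_0,c_1,\dots,c_{i-1},c_{i+1},\dots,c_L),\qquad
c''=(c_0,\dots,c_0,c_{i+1},\dots,c_L).
$$
Both begin with $a,a$, so both give a strictly smaller value of $S_L$ than $c$. In passing from $c$ to either of them, the entries of index at most $i$ do not increase and the others are unchanged. Thus no term with $l>i$ decreases. Moreover $S_i(c')\ge MS_{i-1}$ and $S_i(c'')=0$. It follows that
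\begin{equation}\label{two}
S_i>MS_{i-1},\qquad S_i>M^i\big(\rho_j-\delta(c_i,c_j)\big)\quad(j>i).
\end{equation}
By the first inequality and the monotonicity of $\delta$,
$$
\Big(1-\frac1M\Big)S_i<S_i-S_{i-1}=\sum_{k<i}M^k\delta(c_k,c_i)\le\frac{M^i}{M-1}\,\rho_i .
$$
As $(100/99)^2<1.03$, this gives $\rho_i>0$ and $S_i<1.03\,M^{i-1}\rho_i$. The second inequality in \eqref{two} now yields the first one in \eqref{chainineq}. Applied to the pair $(i-1,i)$, it also gives
$$
M^{i-1}\rho_i\le S_{i-1}+M^{i-1}\delta(c_{i-1},c_i)\le S_i ;
$$
for $i=1$ this is trivial. Hence $\rho_i\le M^{1-i}S_i\le M^{1-j}S_j\le1.03\,\rho_j$ for $i<j$. Finally \eqref{chainineq} and $\rho_1>0$ show that $\delta(c_{i-1},c_i)>0$ for all $i$, so the $c_i$ are distinct.
\end{proof}

\begin{rem}
For a self-contracted sequence one can take $\delta(i,k)=d(x_i,x_k)$ and $L=N$. Lemmas \ref{chain} and \ref{forbidden} then bound the length by $100^N$ times the diameter. This recovers the known rectifiability of self-contracted curves in normed spaces \cite{LMV,DDDL,ST}.
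\end{rem}

\section{The lower speed of an orbit}

From now on $C_N=100^{N+3}$.

\begin{theorem}\label{speed}
Let $x(\cdot)$ be a nonexpansive orbit in a space satisfying $(P_N)$. Then, in discrete and in continuous time respectively,
$$
\sum_{k=1}^K\nu(k)\le C_N\diam\{x_0,\dots,x_K\},\qquad
\int_0^T\nu(t)\,dt\le C_N\diam x([0,T])
$$
for all $K\ge1$ and $T>0$.
\end{theorem}
\begin{proof}
Let time be discrete, and let $D=\diam\{x_0,\dots,x_K\}$.

\smallskip
{\em Step a): sparse times.} Lemma \ref{sparse} in the appendix gives powers of three $3\le t_1<\dots<t_m\le K$ with the following properties. If $t_0=0$, $u_k=t_k/3$ and $\la_k=\nu(t_k)$, then
\begin{equation}\label{scales}
t_{k-1}\le u_k,\qquad \la_{k+1}\le\frac{\la_k}{100},\qquad
\sum_{k=1}^K\nu(k)\le2D+1800\sum_{k=1}^m\la_ku_k .
\end{equation}
It is enough to prove that $\sum\la_ku_k\le100^{N+1}D$. Assume the contrary.

\smallskip
{\em Step b): the penalized displacement.} Put $\delta(k,k)=0$ and, for $0\le i<k\le m$,
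\begin{equation}\label{delta}
\delta(i,k)=\min_{0\le h\le2u_k}\Big\{d\big(x(t_i),x(t_i+h)\big)+\la_{i+1}|h-u_k|\Big\},
\end{equation}
where $h$ is an integer. All times involved satisfy $t_i+h\le t_k\le K$. The choice $h=u_k$ shows that $\delta\le D$. Both terms in \eqref{delta} are nonincreasing in $i$, by \eqref{ne} and \eqref{scales}, and hence so is $\delta$. By the definition of $\nu(t_k)$ the first term is at least $\la_kh$. Therefore
\begin{equation}\label{lower}
\delta(k-1,k)\ge\la_k\min_h\big(h+|h-u_k|\big)=\la_ku_k .
\end{equation}
Lemma \ref{chain} applies with $L=N+1$. Let $c_0<\dots<c_{N+1}$ and $\rho_j$ be as in its conclusion.

\smallskip
{\em Step c): the penalties along the chain are small.} Let $h_j$ attain the minimum defining $\rho_j=\delta(c_0,c_j)$, and put
$$
p=x(t_{c_0}),\quad q_j=x(t_{c_0}+h_j),\quad r_j=d(p,q_j),\quad \pi_j=\la_{c_0+1}|h_j-u_{c_j}| .
$$
Thus $\rho_j=r_j+\pi_j$. For $j\ge2$ the shift $h_j$ is admissible for $\delta(c_1,c_j)$, and $\la_{c_1+1}\le\la_{c_0+1}/100$. By \eqref{chainineq} and \eqref{ne},
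$$
\rho_j-\frac{\rho_1}{50}\le\delta(c_1,c_j)\le r_j+\frac{\pi_j}{100}=\rho_j-\frac{99}{100}\,\pi_j .
$$
Since $\rho_1\le1.03\,\rho_i$, it follows that $\pi_j\le\rho_i/40$ for all $i\ge1$, $j\ge2$. Using \eqref{chainineq} once more,
\begin{equation}\label{radii}
r_j\ge\frac{\rho_i}{1.03}-\frac{\rho_i}{40}\ge\frac9{10}\,\rho_i\ge\frac9{10}\,r_i\qquad(2\le i\le j).
\end{equation}
In particular $r_j>0$ for $j\ge2$.

\smallskip
{\em Step d): the points $q_j$ lie in separated directions.} Let $2\le i<j$ and $h=|h_j-h_i|$. Then $h\le2u_{c_j}$, so $h$ is admissible for $\delta(c_i,c_j)$. The points $q_i,q_j$ are visited at times which differ by $h$. The earlier of these times is at most $t_{c_0}+h_i\le t_{c_i}$. So \eqref{ne} and \eqref{delta} give
\begin{align*}
d(q_i,q_j)&\ge d\big(x(t_{c_i}),x(t_{c_i}+h)\big)\ge\delta(c_i,c_j)-\la_{c_i+1}|h-u_{c_j}|\\
&\ge\delta(c_i,c_j)-\la_{c_i+1}h_i-\pi_j .
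\end{align*}
By \eqref{scales}, \eqref{lower} and the monotonicity of $\delta$,
$$
\la_{c_i+1}h_i\le\frac{\la_{c_i}u_{c_i}}{50}\le\frac{\delta(c_i-1,c_i)}{50}\le\frac{\rho_i}{50}.
$$
Together with \eqref{chainineq} and the case $j=i$ of \eqref{radii}, this yields
\begin{equation}\label{sep}
d(q_i,q_j)\ge r_j-\frac{\rho_i}{25}\ge r_j-\frac{r_i}{10}.
\end{equation}
By \eqref{radii} and \eqref{sep}, the points $p,q_2,\dots,q_{N+1}$ contradict lemma \ref{forbidden}. The discrete case is proved.

\smallskip
{\em Step e): continuous time.} Let $\tau=T/K$. The sequence $x(k\tau)$ is a nonexpansive orbit, and its lower speed at $k$ is at least $\tau\nu(k\tau)$. Hence
$$
\int_\tau^T\nu(t)\,dt\le\sum_{k=1}^K\tau\nu(k\tau)\le C_N\diam x([0,T]).
$$
It remains to let $K\to\infty$.
\end{proof}

\begin{cor}
Let $(x_k)$ be a nonexpansive orbit of diameter $D$ in a space satisfying $(P_N)$. There are integers $k_j\in[2^j,2^{j+1})$ such that
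$$
\sum_{j\ge0}d(x_{k_j},x_{k_{j+1}})\le4C_ND .
$$
\end{cor}
\begin{proof}
Let $k_0=1$. Given $k_j$, take $h$ from lemma \ref{period} with $t=2^j$, and let $k_{j+1}$ be the first number $k_j+lh$ which is at least $2^{j+1}$. Then $k_{j+1}<3\cdot2^j$ and $d(x_{k_j},x_{k_{j+1}})\le2^{j+1}\nu(2^j)$. Finally $\sum_j2^j\nu(2^j)\le2\sum_k\nu(k)$.
\end{proof}

\section{Length of the ergodic means}

In this section $x(\cdot)$ is a nonexpansive orbit of diameter $D<\infty$ in a space $X$ satisfying $(P_N)$, and $\varphi$ is a $1$-Lipschitz map from $X$ to a Banach space. For $s\ge0$ let $y(s)=\varphi(x(s))$ in continuous time, and $y(s)=\varphi(x_{\lfloor s\rfloor})$ in discrete time. The average of $y$ over an interval $I$ is denoted by $y_I$. For $\alpha,t>0$ let
\begin{equation}\label{means}
\sigma_\alpha(t)=\frac{\alpha}{t^\alpha}\int_0^t(t-s)^{\alpha-1}y(s)\,ds=\alpha\int_0^1r^{\alpha-1}y(t-rt)\,dr .
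\end{equation}
The oscillation of the averages at the scale $t$ is measured by
$$
E(t)=\sup\Big\{\Big\|\int_J(y-y_I)\,ds\Big\|:\ J\subset I\subset[0,\infty)\text{ intervals},\ 0<|I|\le t\Big\},
\qquad e(t)=\frac{E(t)}t .
$$
The function $E$ is nondecreasing, $e\le D$, and
\begin{equation}\label{half}
\|y_J-y_I\|\le2e(t)\qquad\text{if } J\subset I,\quad t/2\le|J|\le|I|\le t .
\end{equation}

\begin{lemma}\label{osc}
There is an absolute constant $c$ such that, in discrete time,
$$
\sum_{j\ge0}e(2^j)\le c\,C_ND,\qquad\int_1^\infty e(t)\,\frac{dt}t\le c\,C_ND .
$$
\end{lemma}
\begin{proof}
Let $m\ge1$ be an integer. Take $h\le m$ from lemma \ref{period} with $t=m$, and let $H\in[m,2m]$ be a multiple of $h$. Then
\begin{equation}\label{almost}
\|y(s+lH)-y(s)\|\le lH\nu(m)\qquad\text{for all real } s\ge m,\quad l=1,2,\dots
\end{equation}
Let $I$ be an interval with left end point $a$ and $|I|\le72m$. Put $I_0=[a,a+3m]$ and $B=[a+m,a+m+H]\subset I_0$. Since $\|y_B-y_{I_0}\|\le E(3m)/m$,
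\begin{equation}\label{short}
\Big\|\int_a^{b'}(y-y_B)\,ds\Big\|\le4E(3m)\qquad\text{for } b'\in I_0 .
\end{equation}
Let $\tilde y$ coincide with $y$ on $[a,a+m+H)$ and be $H$-periodic on $[a+m,\infty)$. By \eqref{almost}, $\|y-\tilde y\|\le72m\,\nu(m)$ on $I$. The integral of $\tilde y-y_B$ over a period vanishes, so each integral $\int_a^b(\tilde y-y_B)\,ds$ equals one of those in \eqref{short}. Therefore
$$
\Big\|\int_a^b(y-y_B)\,ds\Big\|\le G:=4E(3m)+(72m)^2\nu(m)\qquad\text{for } b\in I .
$$
In particular $|I|\,\|y_I-y_B\|\le G$, and hence $\|\int_J(y-y_I)\,ds\|\le3G$ for every interval $J\subset I$. So $E(72m)\le3G$, that is
$$
e(72m)\le\tfrac12\,e(3m)+216\,m\,\nu(m).
$$
Take $m=24^i$ and sum over $i$. Since $\sum_i24^i\nu(24^i)\le2\sum_k\nu(k)$, theorem \ref{speed} gives
$$
\sum_{i\ge0}e(3\cdot24^i)\le2D+864\,C_ND .
$$
On the interval $(3\cdot24^{i-1},3\cdot24^i]$ one has $e(t)\le24\,e(3\cdot24^i)$. This interval contains at most five powers of two, and its measure for $dt/t$ is $\log24$. Both bounds follow.
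\end{proof}

\begin{theorem}\label{ergodic}
Let $x(\cdot)$ be a nonexpansive orbit of diameter $D<\infty$, in discrete or continuous time, in a space satisfying $(P_N)$; in an $n$-dimensional normed space one can take $N=5^n+1$. For every $1$-Lipschitz map $\varphi$ with values in a Banach space:
\begin{enumerate}
\item[(i)] $\displaystyle\sum_{j\ge0}\ \sup_{a\ge0}\big\|y_{[a,a+2^{j+1}]}-y_{[a,a+2^j]}\big\|\le2c\,C_ND$, with $c$ an absolute constant;
\item[(ii)] for every $\alpha>1$ the curve $\sigma_\alpha(t)$, $0<t<\infty$, has length at most $c_\alpha C_ND$, where $c_\alpha$ depends only on $\alpha$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let time be discrete. Then (i) follows from \eqref{half} and lemma \ref{osc}.

For (ii), note that $\sigma_\alpha$ is constant on $(0,1]$. Differentiation of \eqref{means} gives $t\sigma_\alpha'=\alpha(\sigma_{\alpha-1}-\sigma_\alpha)$. So it suffices to show, for every $\beta>0$, that
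\begin{equation}\label{goal}
\int_1^\infty\|\sigma_\beta(t)-\sigma_1(t)\|\,\frac{dt}t\le c'_\beta\,C_ND
\end{equation}
with $c'_\beta$ depending only on $\beta$. The function $r\mapsto y(t-rt)-y_{[0,t]}$ has the primitive $r\,(y_{[t-rt,t]}-y_{[0,t]})$, which vanishes at $r=1$. Integration by parts gives
$$
\sigma_\beta(t)-\sigma_1(t)=\beta(1-\beta)\int_0^1r^{\beta-1}\big(y_{[t-rt,t]}-y_{[0,t]}\big)\,dr .
$$
Let $2^{-j-1}<r\le2^{-j}$. Applying \eqref{half} to the intervals with right end point $t$ and lengths $t,t/2,\dots,2^{-j}t,rt$, one gets
$$
\|y_{[t-rt,t]}-y_{[0,t]}\|\le2\sum_{i=0}^je(2^{-i}t).
$$
By lemma \ref{osc} and the bound $e\le D$, $\int_1^\infty e(2^{-i}t)\,dt/t\le(i+cC_N)D$. So the left hand side of \eqref{goal} is at most
$$
2\,|1-\beta|\sum_{j\ge0}2^{-j\beta}(j+1)(j+cC_N)\,D,
$$
which proves \eqref{goal}.

In continuous time let $\tau=2^{-l}$ and $y^\tau(s)=\varphi(x(\tau\lfloor s/\tau\rfloor))$. The discrete case, applied to the sequence $x(k\tau)$, gives (i) and (ii) for $y^\tau$ after a change of the time unit. By \eqref{ne}, $\|y^\tau(s)-y(s)\|\le\sup_{h\le\tau}d(x(0),x(h))$, so $y^\tau\to y$ uniformly as $l\to\infty$. Every finite partial sum in (i) passes to the limit, and so does the length of every inscribed polygon in (ii).
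\end{proof}

The choice $\varphi(x)=x$ gives \eqref{main}. If the map or flow has a fixed point $z$, then $D\le2\,d(x(0),z)$, and the bounds are a priori ones.

\begin{rem}
Let $\varphi(x)$ be the Dirac mass at $x$, in the dual of the space of Lipschitz functions vanishing at a base point. By Kantorovich duality, theorem \ref{ergodic} then bounds the length, in the Wasserstein distance $W_1$, of the curve of weighted occupation measures of the orbit. The bound (ii) also holds for the Abel means, because they are mixtures of rescalings of $\sigma_2$:
$$
\int_0^\infty e^{-r}y(tr)\,dr=\int_0^\infty\frac{v^2e^{-v}}2\,\sigma_2(tv)\,dv .
$$
\end{rem}

The following examples show that the averaging, the restriction $\alpha>1$ and the finite dimension are all needed.

\begin{ex}\label{examples}
\begin{enumerate}
\item[(a)] In $\mathbb R^2=\mathbb C$ the operator $Az=iz+|z|^2z$ is the sum of a skew map and a convex gradient, so it is maximal monotone. Its trajectory $z(t)=(1+2t)^{-1/2}e^{-it}$ tends to $0$ and has infinite length.
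\item[(b)] For $x(t)=e^{it}$ one has $t\,|\sigma_1'(t)|\to1$. So $\sigma_1$ has infinite length.
\item[(c)] In $\ell^2$ let $x(t)=(j^{-1}e^{-t/\tau_j})_{j\ge1}$. The $j$-th coordinate of $\sigma_\alpha(t)$ is $j^{-1}g(t/\tau_j)$, where $g$ decreases from $1$ to $0$. If $\tau_j$ grows fast enough, these coordinates lose half of their initial values on pairwise disjoint intervals whose end points are powers of two. As $\sum1/j=\infty$, both (i) and (ii) fail.
\end{enumerate}
\end{ex}

\section{Trajectories of monotone operators}

Let $A$ be a maximal monotone operator in the Euclidean space $\rn$. The following facts are in \cite[theorems 2.2 and 3.1]{Br}. The closure of $\dom A$ is convex. From each point of $\dom A$ there starts a unique Lipschitz solution of \eqref{mon} on $[0,\infty)$, and it is a nonexpansive orbit. Its right derivative $\dot x(t)$ exists and lies in $-Ax(t)$ for every $t\ge0$, and $V(t)=|\dot x(t)|$ is nonincreasing.

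For three points $(x_i,x_i^*)$, $i=1,2,3$, of the graph of $A$ put
$$
g_{ij}=\langle x_i^*-x_j^*,x_i-x_j\rangle\ge0,\qquad\Delta=g_{12}+g_{13}+g_{23},
$$
$$
\xi=\langle x_1^*-x_3^*,x_2-x_3\rangle,\qquad\xi'=\langle x_2^*-x_3^*,x_1-x_3\rangle .
$$
Expanding $g_{12}$ gives $\xi+\xi'=g_{13}+g_{23}-g_{12}$, so that
\begin{equation}\label{sym}
|\xi+\xi'|\le\Delta .
\end{equation}

\begin{definition}\label{defsect}
The operator $A$ is {\bf sectorial}, with constant $\kappa>0$, if $|\xi|\le\kappa\Delta$ for every triple of points of its graph.
\end{definition}

For linear $A$ this means that the numerical range lies in a sector with vertex $0$ and half angle less than $\pi/2$. The angle-bounded operators of Brezis and Browder \cite{BB} are defined by $\xi\ge-\theta g_{12}$, for a constant $\theta\ge0$. By symmetry $\xi'\ge-\theta g_{12}$ as well, so by \eqref{sym} they are sectorial with $\kappa=1+\theta$. The case $\theta=1$ is $3$-cyclic monotonicity, which holds for all subdifferentials. Sums of sectorial operators satisfy the same inequality. An example is $\partial f+B$, with $B$ a matrix whose symmetric part is positive definite.

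The next lemma says that a trajectory of a sectorial operator cannot keep turning without slowing down. It is related to the smoothing effect known for subdifferentials \cite{Br} and for linear angle-bounded operators \cite{BH}.

\begin{lemma}\label{turn}
Let $A$ be sectorial with constant $\kappa$, let $x(\cdot)$ solve \eqref{mon} with $x(0)\in\dom A$, and let $w_h(s)=(x(s+h)-x(s))/h$. Then
$$
\int_a^\infty|\dot x(s)-w_h(s)|^2\,ds\le36\,\kappa\,h\,V(a)^2\qquad(a\ge0,\ h>0).
$$
\end{lemma}
\begin{proof}
Let $g(s,t)=\langle\dot x(t)-\dot x(s),x(s)-x(t)\rangle\ge0$. For $p,q\in[0,2h]$ the derivative in $s$ of $|x(s+p)-x(s+q)|^2$ is $-2g(s+p,s+q)$ a.e. Hence
\begin{equation}\label{diss}
\int_a^\infty g(s+p,s+q)\,ds\le\tfrac12|x(a+p)-x(a+q)|^2\le2h^2V(a)^2 .
\end{equation}
Let $z(s)=x(s+2h)-2x(s+h)+x(s)=2h\,(w_{2h}(s)-w_h(s))$. It has the two representations
$$
z(s)=\int_0^h\big(\dot x(s+r+h)-\dot x(s+r)\big)\,dr,\qquad
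z(s)=\sum_{l=0}^2(-1)^l\binom2l\big(x(s+lh)-x(s+r)\big),
$$
the second for any $r\in[0,h]$. Therefore
$$
|z(s)|^2\le\sum_{l=0}^2\binom2l\int_0^h\big|\langle\dot x(s+r+h)-\dot x(s+r),\,x(s+lh)-x(s+r)\rangle\big|\,dr .
$$
By definition \ref{defsect}, each integrand is at most $\kappa$ times a sum of three terms $g(s+p,s+q)$ with $p,q\in\{r,r+h,lh\}$. So \eqref{diss} gives $\int_a^\infty|z|^2ds\le24\kappa h^3V(a)^2$, that is
$$
\|w_h-w_{2h}\|_{L^2(a,\infty)}\le\sqrt{6\kappa h}\;V(a).
$$
Apply this with $h/2,h/4,\dots$ in place of $h$ and add. Since $w_{h/2^j}\to\dot x$ pointwise and $\sqrt6\sum_{j\ge1}2^{-j/2}<6$, Fatou's lemma concludes the proof.
\end{proof}

For a symmetric positive definite matrix $Q$ let $|v|_Q^2=\langle Q^{-1}v,v\rangle$. For $b\in\rn$ the operator $Q(A-b)$ is maximal monotone for the corresponding scalar product. When $A=\partial f$, the equation
\begin{equation}\label{tilt}
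\dot x\in-Q(Ax-b),\qquad x(0)\in\dom A,
\end{equation}
describes the steepest descent of $f-\langle b,\cdot\rangle$ in the norm $|\cdot|_Q$.

\begin{theorem}\label{char}
For a maximal monotone operator $A$ in $\rn$ the following are equivalent.
\begin{enumerate}
\item[(i)] $A$ is sectorial.
\item[(ii)] There is a constant $C$ such that, for all $Q$ and $b$, every solution of \eqref{tilt} satisfies
$$
\length\big(x|_{[0,T]}\big)\le C\,\diam x([0,T])\qquad\text{for all } T>0,
$$
length and diameter being measured in the norm $|\cdot|_Q$.
\end{enumerate}
The constant $C$ can be chosen in terms of $n$ and $\kappa$ only, and $\kappa$ in terms of $C$ only.
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii). The numbers $\xi$ and $g_{ij}$ for $Q(A-b)$, computed in the new scalar product, coincide with those for $A$. So it can be assumed that $Q$ is the identity and $b=0$.

Let $a\ge t>0$ and $\nu'>\nu(t)$. By lemma \ref{period} there is $h\le t$ with $|w_h|\le\nu'$ on $[t,\infty)$. With $L=144\kappa t$, lemma \ref{turn} gives
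$$
L\,\big(V(a+L)-\nu'\big)_+^2\le36\,\kappa\,t\,V(a)^2 .
$$
Hence $V(a+L)\le\nu(t)+V(a)/2$. Fix an integer $m\ge1$ so large that $R:=1+144\kappa m\le2^{m-1}$. Iterating $m$ times from $a=t$, one gets
$$
V(Rt)\le2\nu(t)+\frac{V(t)}{2R}.
$$
Therefore
$$
\int_0^TV\,dt=R\int_0^{T/R}V(Rt)\,dt\le2R\int_0^T\nu\,dt+\frac12\int_0^TV\,dt .
$$
As $V$ is bounded, theorem \ref{speed} yields (ii) with $C=4RC_N$ and $N=5^n+1$.

\smallskip
(ii)$\Rightarrow$(i). Fix three points of the graph. If $x_1-x_3$ and $x_2-x_3$ are linearly dependent, one of them is a multiple of the other with a factor in $[-1,1]$. Then $|\xi|\le g_{13}$ or $|\xi'|\le g_{23}$, and $|\xi|\le2\Delta$ by \eqref{sym}.

Assume that they are independent. Property (ii) and the numbers $\xi,\xi',g_{ij}$ are invariant under the changes of variables $(x,x^*)\mapsto(Gx+v,(G^{-1})^{T}x^*)$ with $G$ invertible. So it can be assumed that $x_1=e_1$, $x_2=e_2$, $x_3=0$, where $e_1,e_2$ are the first two coordinate vectors. Let $\Pi$ be the orthogonal projection onto the plane which they span. On this plane let $B=x_3^*+B_0$ be the affine map, with linear part $B_0$, such that $Bx_i=x_i^*$. Then
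$$
\Pi B_0=\begin{pmatrix}g_{13}&\xi'\\ \xi&g_{23}\end{pmatrix}=S+\omega J,\qquad
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad\omega=\frac{\xi-\xi'}2,
$$
where $S$ is symmetric and $\|S\|\le2\Delta$ by \eqref{sym}. It will be shown that, if $|\omega|$ is large compared with $\Delta$, a solution of \eqref{tilt} follows a circle for many turns.

Let $w=\sum\alpha_ix_i$ be a convex combination and let $(u,u^*)$ be in the graph of $A$. By monotonicity,
\begin{equation}\label{interp}
\langle u^*-Bw,u-w\rangle=\sum_i\alpha_i\langle u^*-x_i^*,u-x_i\rangle-\sum_{i<j}\alpha_i\alpha_jg_{ij}\ge-\Delta .
\end{equation}
Let $o=(e_1+e_2)/4$ and $w(t)=o+\frac14e^{-\omega tJ}e_1$. This circle lies in the triangle $x_1x_2x_3$, hence in the closure of $\dom A$. Fix $\Delta'>\Delta$, choose $\varepsilon>0$ with $\varepsilon\|B_0\|\le2\Delta'$, and put
$$
b=Bo,\qquad Q=\Pi+\varepsilon^2(\mathrm{Id}-\Pi).
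$$
Note that $|\Pi v|\le|v|_Q$ and $|v-\Pi v|\le\varepsilon|v|_Q$ for all $v$. Let $u(\cdot)$ be a solution of \eqref{tilt} with $|u(0)-w(0)|_Q^2\le1/128$, and write $\dot u=-Q(u^*-b)$ with $u^*\in Au$. Since $\dot w=-\omega J(w-o)$ and $|w-o|=1/4$, \eqref{interp} gives, a.e.,
\begin{align*}
\frac12\frac d{dt}|u-w|_Q^2
&=-\langle u^*-Bw,u-w\rangle-\big\langle(S+(\mathrm{Id}-\Pi)B_0)(w-o),\,u-w\big\rangle\\
&\le\Delta'+\Delta'\,|u-w|_Q .
\end{align*}
So $|u-w|_Q^2$ grows at a rate at most $4\Delta'$ while it does not exceed $1$. Consequently $|u-w|_Q\le1/8$ on $[0,T]$, where $T=1/(512\Delta')$.

On this interval the diameter of $u$ is at most $3/4$, and each half turn of $w$ contributes at least $1/4$ to the length of $u$. Then (ii) gives $\lfloor|\omega|T/\pi\rfloor\le3C$. Letting $\Delta'\to\Delta$, one gets $|\omega|\le512\pi(3C+1)\Delta$. Finally $|\xi|\le|\omega|+\Delta/2$ by \eqref{sym}.
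\end{proof}

\begin{cor}
Let $A$ be a maximal monotone operator in $\rn$ with $A^{-1}(0)\ne\emptyset$. Let $x(\cdot)$ solve \eqref{mon} with $x(0)\in\dom A$, and let $d_0=\dist(x(0),A^{-1}(0))$. The Ces\`aro mean of order $\alpha>1$ of $x(\cdot)$ has length at most $C(n,\alpha)\,d_0$. If $A$ is sectorial with constant $\kappa$, the trajectory itself has length at most $C(n,\kappa)\,d_0$.
\end{cor}
\begin{proof}
The distance from $x(t)$ to any zero of $A$ is nonincreasing, so the diameter of the trajectory is at most $2d_0$. Theorems \ref{ergodic} and \ref{char} apply.
\end{proof}

\section{Appendix}

\begin{lemma}\label{sparse}
Let $D\ge\nu(1)\ge\dots\ge\nu(K)\ge0$. There are $m\ge0$ and powers of three $3\le t_1<\dots<t_m\le K$ such that $\nu(t_{k+1})\le\nu(t_k)/100$ for $1\le k<m$ and
$$
\sum_{k=1}^K\nu(k)\le2D+600\sum_{k=1}^mt_k\,\nu(t_k).
$$
\end{lemma}
\begin{proof}
Let $a_j=3^j\nu(3^j)$ for $3\le3^j\le K$. By monotonicity, $\sum_k\nu(k)\le2D+2\sum_ja_j$. Divide the indices $j$ with $a_j>0$ into classes, according to the integer $l$ for which $100^{-l-1}<\nu(3^j)\le100^{-l}$. If $j^*$ is the largest index of a class, the sum of the $a_j$ over that class is at most $100\cdot\frac32\,a_{j^*}$. Keep either the classes with $l$ even or those with $l$ odd, whichever give the larger sum of the $a_{j^*}$. The corresponding numbers $3^{j^*}$ have the required properties.
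\end{proof}

\end{document}
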